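\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Zhu bimodules and the whole regular representation of a vertex operator algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a vertex operator algebra $V$ and a weak module $W$, Li identified the duals of certain $A_n(V)$-$A_m(V)$ bimodules $A^\dagger_{n,m}(W)$ with the vacuum subspaces of the regular representation $\D_{(-1)}(W)$. Already for $W=V$, these subspaces miss part of the regular representation unless $V$ is $C_2$-cofinite. We attach bimodules to Rees algebras of $V$ and prove that their duals exhaust $\D_{(-1)}(W)$, for every $V$ and $W$. The proof rests on a linear bound for the poles of vertex operators on weak modules. It needs no conformal vector or finiteness condition, and it works over any commutative ring. The remaining hypothesis, that the weights be bounded below, cannot be dropped. We also decompose $A^\dagger_{n,m}(V)$ and deduce that the presentation conjectured by Dong and Jiang holds for all graded vertex algebras over a given ring exactly when $\max(m,n)!$ is invertible in it.
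\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra and $W$ a weak $V$-module. In \cite{Li-reg}, Li singled out a subspace $\D_{(-1)}(W)$ of $W^*$ on which two copies of $V$ act, and called it a regular representation. For $W=V$ it plays the part of the ring of regular functions on an algebraic group. Another tool in the representation theory of $V$ is a family of associative algebras and bimodules: Zhu's algebra \cite{zhu}, its higher level analogues $A_n(V)$ \cite{dlm}, and the bimodules $V/O_{n,m}(V)$ of Dong and Jiang \cite{dj}. Dong and Jiang conjectured that $O_{n,m}(V)$ equals a much more explicit subspace $O'_{n,m}(V)$.

The bimodules were linked to the regular representation in \cite{Li-bimod}. The main theorem there says that an explicit quotient $A^\dagger_{n,m}(W)$ of $W$ is an $A_n(V)$-$A_m(V)$ bimodule, whose dual is the vacuum subspace of level $(m,n)$:
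\begin{equation}\label{Li}
A^\dagger_{n,m}(W)^*=\Omega_{m,n}(\D_{(-1)}(W)).
\end{equation}
From this Li derived a weak module structure on $\bigoplus_nW/O'_{n,m}(W)$, with a universal property when $W=V$. Yiyi Zhu \cite{yzhu} extended these results to twisted modules and proved the conjecture of Dong and Jiang; see also Xu and Han \cite{xh}. Gui and Zhang \cite{gz} studied analogues of the vacuum subspaces on compact Riemann surfaces. For grading-restricted $W$, Gao and Yang \cite{gy} described the part of $\D_{(-1)}(W)$ spanned by generalized eigenvectors of the two operators $L(0)$, which is everything if $V$ is $C_2$-cofinite. Over a commutative ring, Griffin \cite{griffin} defined higher Zhu algebras and bimodules by means of the enveloping algebra, and presented the algebras as quotients of $V$.

The spaces (\ref{Li}) do not in general fill out the regular representation. For $W=V$ they fail to do so whenever $V$ is not $C_2$-cofinite (Remark \ref{not-all}). Our main goal is to extend (\ref{Li}) so that it accounts for all of $\D_{(-1)}(W)$, with no assumption on the vertex operator algebra $V$ or on $W$.

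We now describe the results. Let $X$ be any set of homogeneous generators of $V$, possibly infinite, and let $\nu:X\to\N$ be a function. Let $A^\nu_{n,m}(W)$ be the quotient of $W$ by the span of the vectors
\begin{equation}\label{relations}
\Res_z\frac{(1+z)^{\wt v+e+m}}{z^{m+n+2e+2+j}}Y(v,z)w\qquad(w\in W,\ j\in\N),
\end{equation}
where $v=a^1_{j_1}\cdots a^s_{j_s}\one$ with $a^i\in X$, $j_i\in\Z$, and $e\ge\sum_i\nu(a^i)$. For $\nu=0$ this is $A^\dagger_{n,m}(W)$. The function $\nu$ defines a Rees algebra $V^\nu\subset V[\ep]$ with two gradings. We show that $A^\nu_{n,m}(W)$ is a bimodule for the corresponding higher Zhu algebras, and that its dual is a vacuum subspace of $\D_{(-1)}(W)$ relative to $V^\nu$. Our main result, Theorem \ref{main}, is that if the weights of $V$ are at least $-c$, then
\begin{equation}\label{whole}
\D_{(-1)}(W)=\bigcup_\nu A^\nu_{c,c}(W)^*.
\end{equation}
When $X$ is finite, the constant functions $\nu$ suffice. Likewise, every irreducible weak module, gradable or not, is a quotient of a direct limit of Dong--Jiang bimodules of some $V^\nu$ (Corollary \ref{all-modules}).

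The key step is Proposition \ref{pole}. It bounds the amount by which a mode of $a^1_{j_1}\cdots a^s_{j_s}\one$ can lower degree on a given vector. The bound is additive in the $a^i$ and independent of the $j_i$. Locality alone leads to estimates quadratic in $s$ (cf.\ \cite{roitman}), and the lower bound on the weights is what cancels the quadratic term. Theorem \ref{sharp} shows that this hypothesis is the right one. For example, the analogue of (\ref{whole}) for the vertex algebra of a nondegenerate even lattice holds exactly when the lattice is positive definite.

The gradings of $V^\nu$ do not come from a conformal vector, so the arguments of \cite{Li-bimod}, which use $L(1)$, do not apply to it. We therefore first extend Li's theorems to vertex algebras without conformal vector, allowing two different gradings in (\ref{Li}) (Theorems \ref{bimodule}, \ref{graded-module} and \ref{universal}). All of this, including (\ref{whole}), is done over an arbitrary commutative ring $k$. Writing $A^\diamond_{n,m}(V)$ for the Dong--Jiang bimodules over $k$, we also prove
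\[
A^\dagger_{n,m}(V)\cong A^\diamond_{n,m}(V)\oplus\bigoplus_{i=1}^nA^\diamond_{n-i,m}(V)\oplus\bigoplus_{i=1}^mA^\diamond_{n,m-i}(V).
\]
This measures exactly the effect of the relations $(L(-1)+L(0)+m-n)V$, whose necessity for $m=n>0$ was noticed in \cite{ab}. It implies that $A^\diamond_{n,m}(V)=V/O'_{n,m}(V)$ for all $V$ if and only if $\max(m,n)!$ is invertible in $k$.

The construction of the regular representation by re-expanding rational functions, and its use by duality, are due to Li \cite{Li-reg,Li-ind,Li-bimod}. Filtrations defined by weighted generators appear in \cite{Li-poisson}. The idea of reaching all modules by modifying the algebra at a point is close in spirit to \cite[\S3.6]{bd}.

Section 2 treats vacuum spaces and defines the quotients of $W$. Section 3 constructs the regular representation over $k$ and extends (\ref{Li}). Section 4 studies $A^\diamond_{n,m}(W)$. Section 5 contains the pole estimate and the main theorem.

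\section{Left and right modules and their vacuum spaces}

In this preliminary section we fix conventions and derive the properties of vacuum spaces that follow directly from the Jacobi identity.

Throughout, $k$ is a commutative ring with identity, linear means $k$-linear, and $0\in\N$. Vertex algebras over $k$ and their weak modules are defined by the usual axioms (see \cite[\S2]{griffin}). We call weak modules \emph{left modules}. In components the Jacobi identity reads
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom ai(u_{l+i}v)_{a+b-i}
=\sum_{i\ge0}(-1)^i\binom li\left(u_{a+l-i}v_{b+i}-(-1)^lv_{b+l-i}u_{a+i}\right).
\end{equation}
A \emph{right module} (cf.\ \cite{Li-reg}) is a $k$-module with bilinear operations $(w,v)\mapsto wv_j$ such that $wv_j=0$ for $j\ll0$, $w\one_j=\delta_{j,-1}w$, and (\ref{jacobi}) holds when both sides act from the right.

Let $L\in\N$ satisfy $u_jv=0$ for $j\ge L$. Given the other axioms, on either kind of module the Jacobi identity for $u,v$ is equivalent to the pair of identities
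\begin{align}
(x_1-x_2)^LY(u,x_1)Y(v,x_2)&=(x_1-x_2)^LY(v,x_2)Y(u,x_1),\label{loc}\\
x_0^LY(Y(u,x_0)v,x_2)&=\left[(x_1-x_2)^LY(u,x_1)Y(v,x_2)\right]_{x_1=x_2+x_0}.\label{assoc}
\end{align}
Indeed, (\ref{loc}) is the case $l=L$ of (\ref{jacobi}). Once it holds, the three-term delta function identity (see \cite{ll}) turns $x_0^L$ times the Jacobi identity into (\ref{assoc}). No denominators occur in this argument.

Set $K=k[t,t^{-1},(t-1)^{-1}]$ and $t=1+z$. For a $k$-module $Q$, expansion at $t=0,1,\infty$ gives injective maps $\iota_0,\iota_1,\iota_\infty$ from $Q\otimes K$ to $Q((t))$, $Q((z))$, $Q((t^{-1}))$. By partial fractions,
\begin{equation}\label{residue}
\Res_z\iota_1g=\Res_t\iota_\infty g-\Res_t\iota_0g.
\end{equation}
We say that $g$ is $O(t^a)$ at $0$ if $\iota_0g\in t^aQ[[t]]$, and $O(t^a)$ at $\infty$ if $\iota_\infty g\in t^aQ[[t^{-1}]]$. The function $t^a(t-1)^l$ begins with $\pm t^a$ at $0$ and with $t^{a+l}$ at $\infty$. Hence the expansions of an element of $K$ at $0$ and $\infty$ can be prescribed independently to any finite order.

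A \emph{graded} vertex algebra is one with a decomposition $V=\bigoplus_{h\in\Z}V_h$ such that $\one\in V_0$ and $\wt(u_jv)=\wt u+\wt v-j-1$. For homogeneous $v$ write
\[
v(d)=v_{\wt v-1-d}
\]
for its mode of degree $d$, and extend this linearly. For $g\in K$ and homogeneous $u$, define on any left module
\[
u[g]=\Res_zg(1+z)(1+z)^{\wt u-1}Y(u,z).
\]
Write $\iota_0g=\sum_ig^0_it^{-i}$ and $\iota_\infty g=\sum_ig^\infty_it^{-i}$. On every left or right module,
\begin{equation}\label{B}
(u[g]v)(d)=\sum_ig_i^\infty\,u(i)v(d-i)-\sum_ig_i^0\,v(d-i)u(i).
\end{equation}
For $g=t^{a-\wt u+1}(t-1)^l$ this is (\ref{jacobi}), and such functions span $K$.

\begin{de}
Let $V$ be graded and $n\in\Z$. For a left module $M$, let $\Omega_n(M)$ consist of the $w\in M$ with $v(d)w=0$ for all $v\in V$ and $d<-n$. For a right module $M$, let it consist of the $w$ with $wv(d)=0$ for all $v\in V$ and $d>n$.
\end{de}

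Since $\one(0)$ is the identity, $\Omega_n(M)=0$ for $n<0$.

\begin{lem}\label{shift}
We have $v(d)\Omega_n(M)\subset\Omega_{n+d}(M)$ for a left module, and $\Omega_n(M)v(d)\subset\Omega_{n-d}(M)$ for a right module.
\end{lem}

\begin{proof}
Fix $w\in M$, homogeneous $u,v$, and $i,j\in\Z$. Choose $g$ which is $O(t^N)$ at $0$ and $t^{-i}+O(t^{-N})$ at $\infty$. For large $N$, (\ref{B}) and truncation show that $u(i)v(j)$ acts on $w$ as the single mode $(u[g]v)(i+j)$. Both assertions follow.
\end{proof}

A \emph{bigraded} vertex algebra is a vertex algebra $B=\bigoplus_{p,q\in\Z}B_{p,q}$ which is graded both by $p$ and by $q$. We denote these two graded vertex algebras by $B^L$ and $B^R$, respectively. A graded vertex algebra is regarded as bigraded with $p=q$.

\begin{de}\label{def-dagger}
Let $W$ be a left module for a bigraded vertex algebra $B$, and let $m,n\in\N$. Let $O^\dagger_{n,m}(W)$ be the span of
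\[
\Res_z\frac{(1+z)^{p+m}}{z^{m+n+p-q+2+j}}Y(v,z)w\qquad(v\in B_{p,q},\ w\in W,\ j\in\N),
\]
and set $A^\dagger_{n,m}(W)=W/O^\dagger_{n,m}(W)$.
\end{de}

In the graded case, $O^\dagger_{n,m}(W)$ is spanned by the vectors $u[g]w$ for which $g$ is $O(t^{m+1})$ at $0$ and $O(t^{-n-1})$ at $\infty$. In particular, it decreases as $m$ or $n$ increases. For a vertex operator algebra over $\C$ the terms with $j=0$ already span it \cite[\S2]{Li-bimod}, so our notation agrees with Li's.

We need a substitute for the operator $L(-1)+L(0)$.

\begin{de}
Let $V$ be graded. A \emph{dilation} of a left module $W$ is a linear map $\tau(y)=1+Ty+\cdots:W\to W[[y]]$ such that
\begin{equation}\label{dilation}
\tau(y)Y(v,z)=(1+y)^{\wt v}\,Y(v,z+y+zy)\,\tau(y)
\end{equation}
for homogeneous $v$, the right side being expanded in nonnegative powers of $y$. For $m,n\in\N$, let $O^\diamond_{n,m}(W)$ be spanned by $O^\dagger_{n,m}(W)$ and the coefficients of
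\[
\tau(y)w-(1+y)^{n-m}w\qquad(w\in W).
\]
Set
\[
A^\diamond_{n,m}(W)=W/O^\diamond_{n,m}(W),\qquad O'_{n,m}(W)=O^\dagger_{n,m}(W)+(T+m-n)W.
\]
\end{de}

On $V$ itself we always use $\tau(y)v=(1+y)^{\wt v}Y(v,y)\one$. It satisfies (\ref{dilation}) by the grading and translation covariance. A weak module for a vertex operator algebra over $\C$ has the dilation $(1+y)^T$ with $T=L(-1)+L(0)$, because $[T,Y(v,z)]=((1+z)\partial_z+\wt v)Y(v,z)$. On $V$ the two dilations agree, as both fix $\one$ and satisfy (\ref{dilation}). In this classical case $O^\diamond_{n,m}(W)=O'_{n,m}(W)$, since $T-d$ divides $\binom Tj-\binom dj$ in $\C[T]$.

Finally, the product of \cite{dlm} is $u*_nv=u[g]v$ with
\begin{equation}\label{star}
g=t^{n+1}\sum_{i=0}^n\binom{-n-1}i(t-1)^{-n-1-i}.
\end{equation}

\begin{lem}\label{kills}
Let $V$ be graded. If $v\in O^\diamond_{n,m}(V)$, then $v(n-m)$ annihilates $\Omega_m$ of every left module and $\Omega_n$ of every right module. On $\Omega_n$ of a left or right module, $(u*_nv)(0)=u(0)v(0)$ for all $u,v\in V$.
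\end{lem}

\begin{proof}
Put $d=n-m$. Let $g$ be $O(t^{m+1})$ at $0$ and $O(t^{-n-1})$ at $\infty$. In each term on the right of (\ref{B}), the left factor has degree $>n$ and the right factor has degree $<-m$. This takes care of $O^\dagger_{n,m}(V)$.

The coefficient of $y^j$ in $\tau(y)u$ is $u[g]\one$ with $g=t(t-1)^{-j-1}$. By (\ref{B}) and (\ref{residue}), its mode of degree $d$ is $(g^\infty_d-g^0_d)u(d)=\binom dju(d)$. This proves the first assertion.

The function (\ref{star}) is $O(t^{n+1})$ at $0$ and $1+O(t^{-n-1})$ at $\infty$. So on $\Omega_n$ only the term $u(0)v(0)$ survives in (\ref{B}) with $d=0$.
\end{proof}

\section{The regular representation $\D(W,Q)$ and $A^\dagger_{n,m}(W)$}

Here we construct the regular representation of an arbitrary vertex algebra over $k$ and identify its vacuum subspaces. Without $L(1)$, one of its two structures is naturally that of a right module. As in \cite{Li-ind}, we allow coefficients in an arbitrary $k$-module $Q$.

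\begin{de}\label{def-D}
Let $V$ be a vertex algebra and $W$ a left module. Let $\D(W,Q)$ consist of the $f\in\Hom_k(W,Q)$ with the following property: for each $v\in V$ there are $l,N\in\N$ such that, for all $w\in W$, the series $(1+z)^lf(Y(v,z)w)$ contains no power $z^i$ with $i>N$.
\end{de}

Equivalently, $f(Y(v,z)w)=\iota_1\Phi_f(v,w;t)$ for some $\Phi_f(v,w;t)\in Q\otimes K$ whose pole orders at $0$ and $\infty$ are bounded independently of $w$. Define $v_jf$ and $fv_j$ in $\Hom_k(W,Q)$ by
\begin{equation}\label{actions}
(Y(v,t)f)(w)=\iota_0\Phi_f(v,w;t),\qquad(fY(v,t))(w)=\iota_\infty\Phi_f(v,w;t).
\end{equation}
These operations commute with composition by linear maps $Q\to Q'$.

For a vertex operator algebra over $\C$ we have $\D(W,\C)=\D_{(-1)}(W)$. Indeed, Li's defining condition is ours with $z=x^{-1}$, composed with the automorphism $e^{xL(1)}(-x^{-2})^{L(0)}$ of $V[x,x^{-1}]$.

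\begin{prop}\label{regular}
The formulas (\ref{actions}) make $\D(W,Q)$ a left module and a right module, and the two actions commute.
\end{prop}

\begin{proof}
The truncation and vacuum properties are immediate. Denote the two series in (\ref{actions}) by $Y_0(v,t)f$ and $Y_\infty(v,t)f$. Fix $f,u,v$. Choose $l,N$ that work for both $u$ and $v$, and $L$ as in (\ref{loc}). Put $t_i=1+z_i$. For $w\in W$, consider
\[
t_1^lt_2^l(z_1-z_2)^Lf(Y(u,z_1)Y(v,z_2)w).
\]
Its powers of $z_2$ are bounded below and its powers of $z_1$ are at most $N+L$. By (\ref{loc}) the same holds with $z_1,z_2$ exchanged, so it is a Laurent polynomial. Dividing it by $t_1^lt_2^l$ gives $S_w(t_1,t_2)\in Q\otimes K\otimes K$, whose pole orders at $t_i=0,\infty$ are bounded independently of $w$.

Let $a\in\{0,\infty\}$. Applying the definition of $Y_a(u,t_1)f$ to each coefficient of $Y(v,z_2)w$, we find
\[
(t_1-t_2)^L\,(Y_a(u,t_1)f)(Y(v,z_2)w)=\iota_a^{t_1}\iota_1^{t_2}S_w .
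\]
Both sides are Laurent series in $t_1$ (if $a=0$) or in $t_1^{-1}$ (if $a=\infty$), with coefficients in $Q((z_2))$. The element $t_1-t_2$ has an inverse of the same kind with coefficients in $k[t_2,t_2^{-1}]$. Hence, for each coefficient $f'$ of $Y_a(u,t_1)f$, the series $f'(Y(v,z_2)w)$ comes from an element of $Q\otimes K$ with poles at $0,\infty$ bounded independently of $w$. Since $v$ is arbitrary, $f'\in\D(W,Q)$. Re-expanding at $t_2=b\in\{0,\infty\}$, and then exchanging the roles of $u$ and $v$, we obtain
\begin{equation}\label{two-point}
\begin{aligned}
\iota_a^{t_1}\iota_b^{t_2}S_w&=(t_1-t_2)^L\,(Y_b(v,t_2)Y_a(u,t_1)f)(w)\\
&=(t_1-t_2)^L\,(Y_a(u,t_1)Y_b(v,t_2)f)(w).
\end{aligned}
\end{equation}

For $a=b$ this is (\ref{loc}). The identity (\ref{assoc}) on $W$ says that
\[
x_0^L\,\Phi_f(Y(u,x_0)v,w;t_2)=S_w(t_2+x_0,t_2)\quad\text{in }(Q\otimes K)[[x_0]].
\]
Applying $\iota_a$ and using (\ref{two-point}) gives (\ref{assoc}) for $Y_a$. Thus we have a left and a right module.

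Now let $(a,b)=(0,\infty)$. The two products in (\ref{two-point}) lie in $Q((t_2^{-1}))((t_1))$ and $Q((t_1))((t_2^{-1}))$, and the left side lies in the common submodule $Q[[t_1,t_2^{-1}]][t_1^{-1},t_2]$. As $t_1-t_2$ acts invertibly on all three, the two products are equal.
\end{proof}

For a bigraded vertex algebra $B$, let $\Omega_{m,n}(\D(W,Q))$ be the intersection of $\Omega_m$ for the left action of $B^L$ with $\Omega_n$ for the right action of $B^R$.

\begin{prop}\label{vacuum}
Let $B$ be bigraded and $W$ a left $B$-module. Inside $\Hom_k(W,Q)$,
\[
\Omega_{m,n}(\D(W,Q))=\Hom_k(A^\dagger_{n,m}(W),Q).
\]
\end{prop}

\begin{proof}
A map $f$ vanishes on $O^\dagger_{n,m}(W)$ if and only if $(1+z)^{p+m}f(Y(v,z)w)$ is a Laurent polynomial in $z$ of degree at most $m+n+p-q$, for all $v\in B_{p,q}$ and $w\in W$. An element of $Q\otimes K$ is a Laurent polynomial in $z$ exactly when it is $O(1)$ at $t=0$. So the condition means that $f\in\D(W,Q)$ and
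\begin{equation}\label{orders}
\Phi_f(v,w;t)\ \text{ is }O(t^{-p-m})\text{ at }0\ \text{ and }\ O(t^{n-q})\text{ at }\infty.
\end{equation}
By (\ref{actions}), these are the two vacuum conditions.
\end{proof}

\begin{rem}\label{not-all}
Let $V$ be a vertex operator algebra over $\C$ which is not $C_2$-cofinite. The subspace $C_2(V)$ is graded and contains $v_jw$ for $j\le-2$. Choose $f\in(V/C_2(V))^*$ which is nonzero on infinitely many $V_h$. Then $f\in\D(V,\C)$, and $\Phi_f(v,\one;t)$ is the constant $f(v)$. By (\ref{orders}), $f$ lies in none of the spaces $A^\dagger_{n,m}(V)^*$.
\end{rem}

The next result provides the associative algebras. For vertex operator algebras over $\C$ it is a form of the conjecture proved in \cite{yzhu,xh}. For $m=n$ over a ring, compare \cite[\S4]{griffin}.

\begin{prop}\label{annihilator}
Let $V$ be graded. Then $v\in O^\diamond_{n,m}(V)$ if and only if $v(n-m)\Omega_m(M)=0$ for all left modules $M$. Moreover, $A_n(V):=A^\diamond_{n,n}(V)$ is a unital associative algebra under $*_n$. Through the modes $v(0)$, it acts on the left on $\Omega_n$ of a left module, and on the right on $\Omega_n$ of a right module.
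\end{prop}

\begin{proof}
One implication is in Lemma \ref{kills}. For the other, let $\pi:V\to Q=A^\diamond_{n,m}(V)$ be the projection. By Proposition \ref{vacuum}, $\pi\in\Omega_{m,n}(\D(V,Q))$. The relation $\pi\circ\tau(z)=(1+z)^{n-m}\pi$ says that $\Phi_\pi(v,\one;t)=t^{n-m-\wt v}\pi(v)$ for homogeneous $v$. Hence
\begin{equation}\label{evaluate}
(v(n-m)\pi)(\one)=(\pi v(n-m))(\one)=\pi(v)\qquad(v\in V).
\end{equation}
So $v(n-m)\pi=0$ forces $v\in O^\diamond_{n,m}(V)$.

Two vectors are therefore congruent modulo $O^\diamond_{n,n}(V)$ exactly when their zero modes agree on $\Omega_n$ of all left modules. The remaining assertions now follow from Lemma \ref{kills}.
\end{proof}

Fix $m,n\in\N$. For $v\in B_{p,q}$ and $w\in W$, put $\delta=p-q$ and define
\begin{align*}
v\triangleright w&=\sum_{i=0}^n\binom{-m-\delta-1}i\Res_z\frac{(1+z)^{p+m}}{z^{m+\delta+i+1}}Y(v,z)w,\\
w\triangleleft v&=\sum_{i=0}^m(-1)^{n+\delta+i}\binom{-n-\delta-1}i\Res_z\frac{(1+z)^{p+i-1}}{z^{n+\delta+i+1}}Y(v,z)w.
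\end{align*}
For $\delta=0$ these are the products $v\,\bar*^n_mw$ and $v\,\bar*_{m,n}w$ of \cite{Li-bimod}. We arrive at the extension of (\ref{Li}).

\begin{thm}\label{bimodule}
Let $B$ be a bigraded vertex algebra over $k$ and $W$ a left $B$-module. The products $\triangleright$ and $\triangleleft$ make $A^\dagger_{n,m}(W)$ an $A_n(B^R)$-$A_m(B^L)$ bimodule. The identification of Proposition \ref{vacuum} respects both actions:
\begin{equation}\label{dual}
f(v\triangleright w)=(fv_{q-1})(w),\qquad f(w\triangleleft v)=(v_{p-1}f)(w)
\end{equation}
for $f\in\Omega_{m,n}(\D(W,Q))$, $v\in B_{p,q}$ and $w\in W$.
\end{thm}

\begin{proof}
Write the two products as $\Res_zg_1(1+z)Y(v,z)w$ and $\Res_zg_2(1+z)Y(v,z)w$ with $g_1,g_2\in K$. If the sums defining them were continued over all $i\ge0$, the binomial theorem would give $t^{q-1}$ in $k((t^{-1}))$ and $-t^{p-1}$ in $k((t))$, respectively. Hence
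\[
\begin{array}{lll}
g_1:& O(t^{p+m})\text{ at }0,& t^{q-1}+O(t^{q-n-2})\text{ at }\infty,\\[2pt]
g_2:& -t^{p-1}+O(t^{p+m})\text{ at }0,\quad& O(t^{q-n-2})\text{ at }\infty.
\end{array}
\]
Apply (\ref{residue}) to $g_i\Phi_f(v,w;t)$. By (\ref{orders}) the error terms contribute nothing, and (\ref{dual}) follows.

Now take $Q=A^\dagger_{n,m}(W)$, and let $f$ be the projection. The space $\Omega_{m,n}(\D(W,Q))$ is stable under both kinds of zero modes, and its elements vanish on $O^\dagger_{n,m}(W)$. So (\ref{dual}) shows that both products descend to $A^\dagger_{n,m}(W)$. By Propositions \ref{regular} and \ref{annihilator}, that space carries a left action of $A_m(B^L)$ and a commuting right action of $A_n(B^R)$. The bimodule axioms follow by (\ref{dual}). For instance, with modes and product taken in $B^R$,
\[
f(u\triangleright(v\triangleright w))=(fu(0)v(0))(w)=f((u*_nv)\triangleright w).\qedhere
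\]
\end{proof}

\section{$A^\diamond_{n,m}(W)$ and the Dong--Jiang presentation over a ring}

In this section $V$ is a graded vertex algebra over $k$ and $W$ is a left module with a dilation $\tau$. We assemble the spaces $A^\diamond_{n,m}(W)$ into a module, prove its universal property for $W=V$, and then compare the three relation spaces of $V$. Set $A^\diamond_{n,m}(W)=0$ for $n<0$, and
\[
A^\diamond_{\Box,m}(W)=\bigoplus_{n\in\N}A^\diamond_{n,m}(W).
\]

\begin{lem}\label{eigen}
Let $f\in\D(W,Q)$ satisfy $f\circ\tau(y)=(1+y)^\lambda f$ with $\lambda\in\Z$. Then $v(d)f$ and $fv(d)$ satisfy the same relation with $\lambda-d$ in place of $\lambda$.
\end{lem}

\begin{proof}
Let $v\in V_h$. Applying $f$ to (\ref{dilation}) gives
\[
(1+y)^\lambda\,\Phi_f(v,w;t)=(1+y)^h\,\Phi_f(v,\tau(y)w;(1+y)t)
\]
in $(Q\otimes K)[[y]]$. Expand at $0$ or at $\infty$, and take the coefficient of $t^{d-h}$.
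\end{proof}

\begin{thm}\label{graded-module}
The space $A^\diamond_{\Box,m}(W)$ is an $\N$-graded left $V$-module, on which $\triangleleft$ defines a commuting right action of $A_m(V)$. For homogeneous $u$, the mode $u(d):A^\diamond_{n,m}(W)\to A^\diamond_{n+d,m}(W)$ is induced by $u[g]$, for any $g\in K$ which is
\begin{equation}\label{g}
O(t^{m+1})\text{ at }0\quad\text{and}\quad t^{-d}+O(t^{-n-d-1})\text{ at }\infty.
\end{equation}
\end{thm}

\begin{proof}
Put $H_n=\Hom_k(A^\diamond_{n,m}(W),Q)$. It consists of the $f\in\Omega_{m,n}(\D(W,Q))$ with $f\circ\tau(y)=(1+y)^{n-m}f$. Lemmas \ref{shift} and \ref{eigen} give $H_{n+d}\,u(d)\subset H_n$ and $u(0)H_n\subset H_n$. For $f\in H_{n+d}$ and $g$ as in (\ref{g}), formulas (\ref{residue}) and (\ref{orders}) give
\[
f(u[g]w)=(fu(d))(w).
\]
Taking for $f$ the projection onto $A^\diamond_{n+d,m}(W)$, we see that $u[g]$ induces a map $u(d)$ as stated, independent of $g$. In the same way $\triangleleft$ descends, by (\ref{dual}).

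For $\bar w\in A^\diamond_{n,m}(W)$ and $f\in H_{n+d+d'}$ we now have $f(u(d)v(d')\bar w)=(fu(d)v(d'))(\bar w)$. Each instance of (\ref{jacobi}) with $u,v$ homogeneous has a fixed degree. It therefore passes from the right module $\D(W,Q)$ to $A^\diamond_{\Box,m}(W)$, on taking for $f$ the appropriate projection. So do the vacuum axiom and the commutativity of the two actions. Truncation follows from the grading.
\end{proof}

\begin{thm}\label{universal}
For every left $V$-module $M$ and every $A_m(V)$-module $U$,
\[
\Hom_V\left(A^\diamond_{\Box,m}(V)\otimes_{A_m(V)}U,\,M\right)\cong\Hom_{A_m(V)}(U,\Omega_m(M))
\]
naturally.
\end{thm}

\begin{proof}
Let $\bar\one$ be the class of $\one$ in $A^\diamond_{m,m}(V)$. It lies in $\Omega_m$, by the grading. By (\ref{evaluate}), $v(n-m)\bar\one$ is the class of $v$ in $A^\diamond_{n,m}(V)$, and $\bar\one\triangleleft v=v(0)\bar\one$. Thus evaluation at $\bar\one$ is an injective $A_m(V)$-module map
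\[
\Hom_V(A^\diamond_{\Box,m}(V),M)\to\Omega_m(M).
\]
Given $w\in\Omega_m(M)$, send the class of $v$ in $A^\diamond_{n,m}(V)$ to $v(n-m)w$. This is well defined by Lemma \ref{kills}. It is a homomorphism, since for $g$ as in (\ref{g}), formula (\ref{B}) gives
\[
(u[g]v)(n+d-m)w=u(d)v(n-m)w.
\]
So evaluation is bijective, and the tensor--hom adjunction finishes the proof.
\end{proof}

\begin{thm}\label{decomposition}
The identity map of $V$ induces a linear isomorphism
\[
A^\dagger_{n,m}(V)\cong A^\diamond_{n,m}(V)\oplus\bigoplus_{i=1}^nA^\diamond_{n-i,m}(V)\oplus\bigoplus_{i=1}^mA^\diamond_{n,m-i}(V).
\]
Furthermore,
\[
\frac{O^\diamond_{n,m}(V)}{O'_{n,m}(V)}\cong\bigoplus_{i=1}^n\frac{A^\diamond_{n-i,m}(V)}{i\,A^\diamond_{n-i,m}(V)}\oplus\bigoplus_{i=1}^m\frac{A^\diamond_{n,m-i}(V)}{i\,A^\diamond_{n,m-i}(V)}.
\]
\end{thm}

\begin{proof}
For $-m\le d\le n$, put $C_d=A^\diamond_{m+d,m}(V)$ if $d\le n-m$, and $C_d=A^\diamond_{n,n-d}(V)$ if $d\ge n-m$. These are the summands in the first formula. Let $\pi:V\to Q=A^\dagger_{n,m}(V)$ and $\sigma_d:Q\to C_d$ be the projections.

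By the definition of $O^\dagger_{n,m}(V)$, the power series $(1+z)^m\pi(\tau(z)v)$ is a polynomial of degree at most $m+n$. So there are linear maps $\pi_d:V\to Q$ with
\begin{equation}\label{pi-d}
\pi(\tau(z)v)=\sum_{d=-m}^n\pi_d(v)(1+z)^d.
\end{equation}
Then $\pi_d(v)=(v(d)\pi)(\one)=(\pi v(d))(\one)$. By the two halves of Lemma \ref{kills}, $\pi_d$ vanishes on $O^\diamond_{m+d,m}(V)$ and on $O^\diamond_{n,n-d}(V)$. Hence it induces $\bar\pi_d:C_d\to Q$.

Setting $z=0$ in (\ref{pi-d}) gives $\sum_d\bar\pi_d\sigma_d=1$. Applying $\sigma_e$ to the left side of (\ref{pi-d}) gives $(1+z)^e\sigma_e\pi(v)$, so comparing powers of $1+z$ yields $\sigma_e\bar\pi_d=\delta_{d,e}$. Thus $Q\cong\bigoplus_dC_d$.

Finally, $\sigma_d\pi(Tv)=d\,\sigma_d\pi(v)$. So the image of $(T+m-n)V$ in $Q$ is $\bigoplus_d(d+m-n)C_d$, whereas the image of $O^\diamond_{n,m}(V)$ is $\bigoplus_{d\ne n-m}C_d$. This gives the second formula.
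\end{proof}

\begin{coro}
Fix $k,m,n$. Then $O'_{n,m}(V)=O^\diamond_{n,m}(V)$ for all graded vertex algebras $V$ over $k$ if and only if $\max(m,n)!$ is invertible in $k$.
\end{coro}

\begin{proof}
Sufficiency is clear from Theorem \ref{decomposition}. For necessity it is enough to find $V$ such that every $A^\diamond_{n',m'}(V)$ maps onto $k$.

Take the free commutative vertex algebra $V=k[b_0,b_1,\dots]$, where $\wt b_j=j+1$ and $Y(b_0,x)$ is multiplication by $\sum_jb_jx^j$. Put $d=n'-m'$. The assignment $Y(b_0,x)\mapsto x^{d-1}$ makes $k$ both a left and a right module. On it, a product of $s$ of the $b_j$ has no nonzero mode except possibly in degree $sd$. So $1\in\Omega_0(k)$ for the left structure if $d\ge0$, and for the right structure if $d\le0$. By Lemma \ref{kills}, $v\mapsto v(d)$ induces a linear map $A^\diamond_{n',m'}(V)\to k$, and it sends $b_0$ to $1$.
\end{proof}

The failure is not confined to commutative algebras. Let $k$ be a field of characteristic $\ell>0$ and let $V$ be $\N$-graded with $V_\ell\ne0$. For $n\ge\ell$, the map $v\mapsto v(\ell)\one$ sends $A^\diamond_{n,n-\ell}(V)$ onto $V_\ell$. Hence $O'_{n,n}(V)\ne O^\diamond_{n,n}(V)$.

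\section{Rees algebras and the bimodules $A^\nu_{n,m}(W)$}

We now prove the pole estimate and use it to place every element of the regular representation in a vacuum subspace. We then show how far the hypothesis is necessary.

We start with the form of (\ref{assoc}) in several variables. Let $a^1,\dots,a^s$ be elements of a vertex algebra $V$, and choose $L$ as in (\ref{loc}) for all pairs of them. Set
\[
\Delta(z)=\prod_{i<j}(z_i-z_j)^L,\qquad u(y)=Y(a^1,y_1)\cdots Y(a^s,y_s)\one.
\]
In the product $\Delta(z)Y(a^1,z_1)\cdots Y(a^s,z_s)$ the fields may be permuted freely. So on a given vector its exponents are bounded below in each variable for a left module, and above for a right module. For the same reason $\Delta(y)u(y)\in V[[y_1,\dots,y_s]]$.

\begin{lem}\label{multi}
On every left or right module,
\[
\left[\Delta(z)Y(a^1,z_1)\cdots Y(a^s,z_s)\right]_{z_i=x+y_i}=Y(\Delta(y)u(y),x),
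\]
where the left side is expanded in nonnegative powers of the $y_i$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Substitute $z_i=x+y_i$ for $i>1$ and apply the induction hypothesis. The coefficient of a monomial in $y_2,\dots,y_s$ becomes a finite sum $\sum_rp_r(z_1-x)Y(a^1,z_1)Y(u_r,x)$ with $p_r$ polynomials. The corresponding coefficient of $\Delta(y)u(y)$ is $\sum_rp_r(y_1)Y(a^1,y_1)u_r$. Multiply the first sum by a high power of $z_1-x$, substitute $z_1=x+y_1$, apply (\ref{assoc}) to each term, and cancel the power of $y_1$.
\end{proof}

\begin{prop}\label{pole}
Let $V$ be graded with $V_h=0$ for $h<-c$, where $c\in\N$. Let $a^i\in V_{h_i}$ and $e_i,j_i\in\Z$ for $1\le i\le s$, and put
\[
v=a^1_{j_1}\cdots a^s_{j_s}\one,\qquad e=\sum_{i=1}^s(h_i+e_i).
\]
\begin{enumerate}
\item[\rm(1)] Let $w$ lie in a left module, with $a^i(d)w=0$ for all $i$ and $d<-e_i$. Then $v(d)w=0$ for $d<-e-c$.
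\item[\rm(2)] Let $w$ lie in a right module, with $wa^i(d)=0$ for all $i$ and $d>e_i$. Then $wv(d)=0$ for $d>e+c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be the module. Put $b=\deg\Delta=L\binom s2$ and $h=\sum_ih_i$.

(1) Let $F_d(z)$ be the part of total degree $b+d$ of
\[
\Delta(z)\,z_1^{h_1}\cdots z_s^{h_s}\,Y(a^1,z_1)\cdots Y(a^s,z_s)w.
\]
Moving the $i$th field next to $w$ shows that all exponents of $z_i$ are at least $-e_i$. Therefore
\[
P(z)=z_1^{e_1}\cdots z_s^{e_s}F_d(z)
\]
is a polynomial with coefficients in $M$, homogeneous of degree $b+d+\sum_ie_i$.

In $\Delta(y)u(y)$, the coefficient of a monomial of total degree $r$ has weight $r-b+h$. Replace $y_i$ by $xy_i$ in Lemma \ref{multi}, multiply by $\prod_i(x+xy_i)^{h_i}$, and take the coefficient of $x^{b+d}$. The result is
\begin{equation}\label{diagonal}
F_d(1+y_1,\dots,1+y_s)=\prod_i(1+y_i)^{h_i}\cdot\big(\Delta(y)u(y)\big)(d)\,w.
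\end{equation}
Since the weights of $V$ are at least $-c$, the right side contains only monomials of total degree at least $b-h-c$. The same is then true of $P(1+y_1,\dots,1+y_s)$, which is a polynomial in $y$ of degree at most $b+d+\sum_ie_i$. If $d<-e-c$, then
\[
b+d+\sum_ie_i<b-h-c,
\]
so $P=0$. By (\ref{diagonal}), $\Delta(y)\cdot u(y)(d)w=0$ in $M((y_1))\cdots((y_s))$, on which $\Delta(y)$ acts invertibly. As $v$ is a coefficient of $u(y)$, we get $v(d)w=0$.

(2) Define $F_d$ in the same way, with the operators acting from the right. Then (\ref{diagonal}) holds in the same sense. The exponents of $z_i$ are now at most $e_i+(s-1)L$. Since $s(s-1)L=2b$,
\[
\prod_iz_i^{-e_i-(s-1)L}\cdot F_d(z)
\]
is a homogeneous polynomial of degree $b-d+\sum_ie_i$ in $z_1^{-1},\dots,z_s^{-1}$. It vanishes to order at least $b-h-c$ at $(1,\dots,1)$, and this order is the same in the coordinates $z_i-1$ and $z_i^{-1}-1$. For $d>e+c$ the order exceeds the degree, so $F_d=0$. We conclude as before.
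\end{proof}

\begin{de}
A \emph{cover} of a vertex algebra $V$ is a bigraded vertex algebra $B$ with a surjective vertex algebra homomorphism $B\to V$. No compatibility with a grading of $V$ is required.
\end{de}

Every $V$-module is a $B$-module, and $\D(W,Q)$ is the same for $B$ as for $V$. We write $A^B_{n,m}(W)$ for the space of Definition \ref{def-dagger} formed with $B$. For a left $V$-module $M$, we write $\Omega^B_m(M)$ for its vacuum space relative to $B^L$.

\begin{de}
Let $V$ be graded, let $X$ be a set of homogeneous vectors generating $V$, and let $\nu:X\to\N$. For $e\in\N$, let $E_e$ be the span of the vectors $a^1_{j_1}\cdots a^s_{j_s}\one$ with $s\ge0$, $a^i\in X$, $j_i\in\Z$ and $\sum_i\nu(a^i)\le e$. The \emph{Rees algebra} is
\[
V^\nu=\bigoplus_{e\in\N}E_e\,\ep^e\subset V[\ep],
\]
where for $v\in E_e\cap V_h$ the element $v\ep^e$ has bidegree $(p,q)=(h+e,\,h-e)$.
\end{de}

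Here the products of $V$ are extended $k[\ep]$-bilinearly, and $V^\nu$ is the vertex subalgebra generated by $\ep\one$ and the elements $a\ep^{\nu(a)}$. Setting $\ep=1$ makes it a cover of $V$. For this cover we write $A^\nu_{n,m}(W)$ and $\Omega^\nu_m(M)$, and we denote the two graded algebras by $V^{\nu,L}$ and $V^{\nu,R}$. The relations defining $A^\nu_{n,m}(W)$ are exactly (\ref{relations}).

The following is the main result of this paper.

\begin{thm}\label{main}
Let $V$ be a graded vertex algebra over a commutative ring $k$, with $V_h=0$ for $h<-c$, where $c\in\N$. Let $X$ be a set of homogeneous generators, $W$ a left module and $Q$ a $k$-module.
\begin{enumerate}
\item[\rm(1)] For $\nu:X\to\N$ and $m,n\in\N$, the space $A^\nu_{n,m}(W)$ is an $A_n(V^{\nu,R})$-$A_m(V^{\nu,L})$ bimodule. Compatibly with both actions, $\Hom_k(A^\nu_{n,m}(W),Q)$ is the space of all $f\in\D(W,Q)$ such that, for $e\in\N$ and $v\in E_e$,
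\begin{equation}\label{nu-vacuum}
v(d)f=0\ \text{ for }d<-e-m,\qquad fv(d)=0\ \text{ for }d>e+n.
\end{equation}
\item[\rm(2)] These spaces increase with $\nu$, and
\[
\D(W,Q)=\bigcup_\nu\Hom_k(A^\nu_{c,c}(W),Q).
\]
\item[\rm(3)] Every left $V$-module $M$ is the union of the spaces $\Omega^\nu_c(M)$.
\end{enumerate}
If $X$ is finite, the constant functions $\nu$ suffice in {\rm(2)} and {\rm(3)}. For arbitrary $X$, the case $k=Q=\C$ of {\rm(2)} gives (\ref{whole}) for every vertex operator algebra and every weak module.
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{vacuum} and Theorem \ref{bimodule} for $B=V^\nu$. Indeed, the mode of $v\ep^e$ that acts as $v(d)$ has degree $d+e$ in $V^{\nu,L}$ and degree $d-e$ in $V^{\nu,R}$.

Increasing $\nu$ shrinks each $E_e$, and so weakens (\ref{nu-vacuum}). Now let $f\in\D(W,Q)$. By truncation, for each $a\in X$ we can choose $\nu(a)\in\N$ so large that
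\[
a(-d)f=0\quad\text{and}\quad fa(d)=0\qquad\text{for all }d>\nu(a)-\wt a.
\]
By Proposition \ref{regular}, $f$ lies in a left module and in a right module. Both parts of Proposition \ref{pole} therefore apply, with $e_i=\nu(a^i)-\wt a^i$. They give (\ref{nu-vacuum}) with $m=n=c$, which proves (2). The same argument, using only the first part of that proposition, proves (3). If $X$ is finite, every $\nu$ is bounded by a constant function.
\end{proof}

\begin{example}
Let $V$ be a Virasoro vertex operator algebra over $\C$, with $X=\{\omega\}$ and $\nu(\omega)=N$. Then $\Omega^\nu_0(M)$ is the space of vectors $w$ killed by all $L(i)$ with $i>N$. So these spaces include the Whittaker vectors. To see the nontrivial inclusion, let $v$ be a monomial of length $s$ and let $d<-sN$. By (\ref{B}), $v(d)w$ is a combination of vectors $L(i_1)\cdots L(i_r)w$ with $r\le s$ and $i_1+\dots+i_r=-d$. After reordering so that the indices increase, the last index exceeds $N$.
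\end{example}

The universal property of Theorem \ref{universal} now reaches all weak modules.

\begin{coro}\label{all-modules}
In the setting of Theorem \ref{main}, let
\[
P^\nu_m=\varinjlim_nA^\diamond_{n,m}(V^{\nu,L}),
\]
with transition maps induced by $v\mapsto\ep v$. Then $P^\nu_m$ is a left $V$-module with a commuting right action of $A=A_m(V^{\nu,L})$, and
\[
\Hom_V(P^\nu_m\otimes_AU,\,M)\cong\Hom_A(U,\Omega^\nu_m(M))
\]
for all $A$-modules $U$ and left $V$-modules $M$. Every cyclic left $V$-module, in particular every irreducible one, is a quotient of some $P^\nu_c$.
\end{coro}

\begin{proof}
In $V^\nu$ we have $Y(\ep\one,x)v=\ep v$. Apply (\ref{loc}) and (\ref{assoc}) with $u=\ep\one$ and $L=0$ on any left $V^\nu$-module. Taking $v=\one$ shows that $Y(\ep\one,x)$ is invariant under $x\mapsto x+x_0$, hence constant. Call this operator $\ep$. Taking $v$ arbitrary shows that $\ep$ commutes with all modes and that $Y(\ep v,x)=\ep Y(v,x)$.

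Let $P=A^\diamond_{\Box,m}(V^{\nu,L})$. The class of $v$ in degree $n$ is $v(n-m)\bar\one$, so $\ep$ sends it to the class of $\ep v$ in degree $n+1$. Thus the transition maps are well defined, and $P^\nu_m=P/(\ep-1)P$. Since the $E_e$ increase, the kernel of $V^\nu\to V$ is $(\ep-1)V^\nu$. Hence $P^\nu_m$ is the largest quotient of $P$ which is a $V$-module. Theorems \ref{graded-module} and \ref{universal} now give the right action and the isomorphism. For the last assertion take $U=A$ and use Theorem \ref{main}(3).
\end{proof}

We do not assert that $U$ embeds in $P^\nu_m\otimes_AU$, so this corollary is not a bijection between irreducible objects as in Zhu's theory.

Finally we turn to arbitrary vertex algebras, with no grading given. The next result shows that no other choice of covers would remove the hypothesis of Theorem \ref{main}.

\begin{thm}\label{sharp}
For a vertex algebra $V$ over $k$, consider the following conditions.
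\begin{enumerate}
\item[\rm(a)] $V$ is a homomorphic image of a graded vertex algebra whose weights are bounded below.
\item[\rm(b)] Every left $V$-module $M$ is the union of the spaces $\Omega^B_m(M)$, over all covers $B$ and all $m$.
\item[\rm(c)] Every $\D(W,Q)$ is the union of the spaces $\Hom_k(A^B_{n,m}(W),Q)$, over all covers $B$ and all $m,n$.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}.

All three are equivalent if $V$ is irreducible as a left module over itself and some left module $W$ has a nonzero linear map $f:W\to Q$ such that, for each $v\in V$, $f(v_jW)=0$ for $j\ll0$.
\end{thm}

\begin{proof}
If $\widetilde V\to V$ is as in (a), the Rees algebras of $\widetilde V$ are covers of $V$. So Theorem \ref{main} for $\widetilde V$ gives (b) and (c).

Suppose that $\one\in\Omega^B_m(V)$ for some cover $B$, as is the case under (b). If $v\in B^L$ has weight $p<-m$, its image in $V$ is $v_{-1}\one=v(p)\one=0$. The homogeneous elements of the kernel of $B^L\to V$ span a graded ideal $I$, and the weights of $B^L/I$ are at least $-m$. This gives (a).

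Now assume (c) and the additional hypotheses. Then $f\in\D(W,Q)$, and $\Phi_f(v,w;t)$ has no pole at $t=0$. So $v_jf=0$ for $j\ge0$, and (\ref{jacobi}) with $a=0$, $b=-1$ gives $(u_lv)_{-1}f=u_lv_{-1}f$. Hence $v\mapsto v_{-1}f$ is a homomorphism of left modules $V\to\D(W,Q)$ sending $\one$ to $f$. It is injective because $V$ is irreducible. By (c), $f$ lies in $\Omega^B_m$ for some $B$ and $m$. Then so does $\one$, and (a) follows as above.
\end{proof}

\begin{example}
Let $V_\Lambda$ be the complex vertex algebra of a nondegenerate even lattice $\Lambda$. It is irreducible over itself (see \cite{ll}). The coefficient of $\one$ is a functional $f$ as in Theorem \ref{sharp}, because the weights in each $\Lambda$-homogeneous component are bounded below.

If $\Lambda$ is positive definite, (a) holds. Otherwise choose $\alpha\in\Lambda$ with $(\alpha,\alpha)=-2r<0$. For every $s$ we have
\[
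e^{s\alpha}=\pm(e^\alpha)_{j_1}\cdots(e^\alpha)_{j_s}\one\qquad\text{with}\quad\sum_i(j_i+1)=rs(s-1).
\]
Suppose that a graded vertex algebra maps onto $V_\Lambda$, and lift $e^\alpha$ to an element whose components have weight at most $\kappa$. Then $e^{s\alpha}$ lifts to a nonzero element whose components have weight at most $s\kappa-rs(s-1)$. So (a) fails. Thus (c) holds for $V_\Lambda$ if and only if $\Lambda$ is positive definite.
\end{example}

\end{document}
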